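# A binomial proof of the limit theorems for conditional extreme quantiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gardes, Girard and Lekina found the limit laws of moving-window estimators of conditional extreme quantiles. We prove their three theorems in about a page, under a weaker smoothness hypothesis. The idea is to compare each observation with its own quantile. The number of exceedances is then exactly binomial, and two such counts bracket the distribution function of the local order statistic. One assertion of their main theorem is false as printed. We prove its logarithmic form under the original hypotheses, and determine the exact extra condition that the printed form needs.

## 1. Setting and statements

We use the setting of [1]. The responses are independent, and their covariates are non-random points of a metric space. For $0<u<1$, the conditional quantile $q(u,x)$ is defined by $F(q(u,x),x)=1-u$, where $F(\cdot,x)$ is the distribution function of a response with covariate $x$.

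Fix a point $t$. Let $Z_1,\dots,Z_m$ be the responses whose covariates lie in the ball $B(t,h)$, and let $q_1,\dots,q_m$ be their quantile functions. Thus
$$
\mathbb P\big(Z_i>q_i(u)\big)=u\qquad(0<u<1). \tag{1}
$$
Limits are taken as the sample size $n$ tends to infinity, and dependence on $n$ is usually suppressed. The symbol $\Rightarrow$ denotes convergence in distribution.

The target $q(u)=q(u,t)$ and its tail index $\gamma>0$ are fixed. We assume:

**(A)** The function $q:(0,1)\to(0,\infty)$ is differentiable, and $\Delta(u):=\gamma+u(\log q)'(u)\to0$ as $u\to0$.

Put $\bar\Delta(a)=\sup_{0<u<a}|\Delta(u)|$. Unlike [1], we impose no continuity or sign condition on $\Delta$.

Let $\beta\to0$ be a sequence with $\lambda:=m\beta\ge1$ eventually. Put $k=\lfloor\lambda\rfloor$, and let $T$ be the $k$-th largest of the $Z_i$. The two estimators of [1] are
$$
\hat q_1(\beta)=T,\qquad \hat q_2(\alpha)=T\,(\beta/\alpha)^{\hat\gamma},
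$$
where $\hat\gamma$ is an estimator of $\gamma$. The second is a local version of Weissman's estimator [10].

Define
$$
w(u)=\max_{i\le m}\Big|\log\frac{q_i(u)}{q(u)}\Big|,\qquad u_z=\beta e^{-z/\sqrt\lambda}.
$$
We read $\log y=-\infty$ for $y\le0$. This is harmless, since the lemma below gives $\mathbb P(T\le0)\to0$. Our smoothness hypothesis is:

**(H)** For each fixed $z\in\mathbb R$, $\ \sqrt\lambda\,w(u_z)\to0$.

In each of its three theorems, [1] assumes instead that
$$
\lambda^2\,\omega(m^{-1-\delta})\to0\quad\text{for some }\delta>0, \tag{2}
$$
where
$$
\omega(a)=\sup\Big\{\Big|\log\frac{q(u,x)}{q(u,x')}\Big|:\ a<u<1-a,\ \ x,x'\in B(t,h)\Big\}.
$$
*Condition (2) implies (H).* Indeed, $m\to\infty$, $u_z\to0$ and $mu_z\ge e^{-|z|}$. So $u_z$ eventually lies in $(m^{-1-\delta},1-m^{-1-\delta})$, and then $\sqrt\lambda\,w(u_z)\le\lambda^2\omega(m^{-1-\delta})$.

The following theorems assume (A) and (H). They are numbered as in [1]. The main one is Theorem 3, which rests on Theorem 1.

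**Theorem 1.** *If $\lambda\to\infty$, then $\sqrt\lambda\,\big(T/q(\beta)-1\big)\Rightarrow\mathcal N(0,\gamma^2)$.*

**Theorem 2.** *If $\lambda\to c\in[1,\infty)$ and $k\to\lfloor c\rfloor$, then*
$$
T/q(\beta)-1\Rightarrow(c/\Gamma_{\lfloor c\rfloor})^\gamma-1,
$$
*where $\Gamma_j$ has the Gamma$(j,1)$ law. In particular, the limit is non-degenerate.*

**Theorem 3.** *Let $\lambda\to\infty$, and let $0<\alpha<\beta$ eventually. Suppose that $v(\hat\gamma-\gamma)\Rightarrow\mathcal D$ for a positive sequence $v$ and a law $\mathcal D$. Put*
$$
L=\log(\beta/\alpha),\qquad \zeta=\sqrt\lambda\,L,\qquad R=\hat q_2(\alpha)/q(\alpha).
$$

*(i) If $\zeta\max\{1/v,\bar\Delta(\beta)\}\to0$, then $\sqrt\lambda\,(R-1)\Rightarrow\mathcal N(0,\gamma^2)$.*

*(ii) If $v\max\{1/\zeta,\bar\Delta(\beta)\}\to0$, then*
$$
(v/L)\log R\Rightarrow\mathcal D. \tag{3}
$$
*If moreover $L/v\to0$, then*
$$
(v/L)(R-1)\Rightarrow\mathcal D. \tag{4}
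$$

In [1], (4) is stated without the condition $L/v\to0$, although the argument given there proves only (3). Section 4 gives a counterexample to that statement. It also shows that (4) holds *if and only if* $L/v\to0$, unless $\mathcal D$ is the point mass at $0$, and it treats that degenerate case too.

## 2. Previous proofs and what is new

The work lies in Theorem 1, because the $Z_i$ are not identically distributed. I know of three earlier approaches.

**Preserving ranks [1].** The original proof writes $Z_i=q_i(U_i)$ with independent uniform $U_i$. It shows that, with high probability, the $k$ largest responses come from the $k$ smallest uniforms, in the corresponding order. This requires a lower bound on the least of $k$ random spacings, which causes the factor $\lambda^2$ in (2). An unconditioning lemma, a limit theorem for uniform order statistics and a random Taylor expansion complete the proof.

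**Inverting an estimated survival function [3, 4].** For kernel estimators with random covariates, one proves a central limit theorem for the estimated survival function and then inverts it. This requires separate bias, variance and quantile expansions. Under Lipschitz assumptions, Gardes and Girard [4] obtain a smoothness condition with the factor $\sqrt\lambda$ in place of $\lambda^2$.

**Quantile coupling [5, 6].** The simplest route known to me is the coupling used by Gardes and Stupfler for random covariates. In the present setting it has five steps.

1. Represent $Z_i$ as $q_i(U_i)$.
2. Discard the event that some $U_i$ falls outside $(m^{-1-\delta},1-m^{-1-\delta})$.
3. Use monotonicity of order statistics to get $|\log T-\log q(U_{k,m})|\le\omega(m^{-1-\delta})$, where $U_{k,m}$ is the $k$-th smallest uniform.
4. Prove a central limit theorem for $U_{k,m}$, by exponential spacings or by binomial counting.
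5. Transfer it to $\log q(U_{k,m})$ by an expansion with a random remainder.

This route needs only $\sqrt\lambda\,\omega(m^{-1-\delta})\to0$.

**What is new.** We show that the binomial counting behind step 4 can be run directly on the heterogeneous data. One deterministic inequality then replaces steps 1, 2, 3 and 5. The proof has no auxiliary sample, exceptional event or expansion at a random point, and it quotes no theorem on order statistics or regular variation. The same lemma gives both the Gaussian and the non-Gaussian regime.

The proof also needs smoothness only at the deterministic levels $u_z$. This is strictly less than the coupling needs (Section 5). Finally, we give the exact correction to Theorem 3(ii) for a general limit law $\mathcal D$.

**Credit.** Studying an order statistic through exceedance counts is classical; see Smirnov [9]. The exact Bernoulli law of exceedances of true conditional quantiles underlies finite-sample inference in quantile regression; see Chernozhukov, Hansen and Jansson [2]. The short passage from Theorem 1 to Theorem 3 is the usual decomposition of Weissman's estimator, also used in [1]. For identically distributed data and Hill's estimator, the role of the condition $L/v\to0$ is known; see [7, Theorem 4.3.8] and [11, Section 3.2.3]. I do not claim the factor $\sqrt\lambda$ in (H) as new.

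## 3. Proofs of the theorems

Besides Slutsky's lemma, we use only the two classical limits for $B\sim\mathrm{Bin}(m,p)$, where $p$ may depend on $m$.

* **De Moivre–Laplace.** If $\sigma^2=mp(1-p)\to\infty$, then $(B-mp)/\sigma\Rightarrow\mathcal N(0,1)$.
* **Poisson.** If $m\to\infty$ and $mp\to\mu\in(0,\infty)$, then $B\Rightarrow\mathrm{Poisson}(\mu)$.

We record two elementary facts. First, $s\mapsto\log q(e^s)+\gamma s$ has derivative $\Delta(e^s)$. The mean value theorem therefore gives
$$
\Big|\log\frac{q(u)}{q(\beta)}-\gamma\log\frac\beta u\Big|
\le\bar\Delta\big(\max\{u,\beta\}\big)\,\Big|\log\frac\beta u\Big|. \tag{5}
$$
Second, $(e^x-1)/x\to1$ as $x\to0$. So for constants $r_n>0$, Slutsky's lemma gives:
$$
\text{if }W_n\Rightarrow W\text{ and }r_nW_n\xrightarrow{\mathbb P}0,\quad\text{then }\ \frac{e^{r_nW_n}-1}{r_n}\Rightarrow W. \tag{6}
$$

Now put
$$
X=\frac{\sqrt\lambda}{\gamma}\log\frac{T}{q(\beta)},\qquad
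G_n(z)=\mathbb P\big(\mathrm{Bin}(m,u_z)<k\big).
$$

**Lemma (binomial bracket).** *Fix $a<z<b$. For all large $n$,*
$$
G_n(a)\le\mathbb P(X\le z)\le G_n(b).
$$
*Hence, if $G_n$ converges pointwise to a continuous distribution function $G$, then $X\Rightarrow G$.*

*Proof.* For each fixed $s\in\mathbb R$, inequality (5) at $u=u_s$ gives
$$
\max_{i\le m}\Big|\sqrt\lambda\,\log\frac{q_i(u_s)}{q(\beta)}-\gamma s\Big|
\le\sqrt\lambda\,w(u_s)+|s|\,\bar\Delta(\beta e^{|s|}).
$$
The right side tends to $0$ by (H) and (A). Take $s=a$ and $s=b$, and put $y=q(\beta)e^{\gamma z/\sqrt\lambda}$. For large $n$ we get $q_i(u_a)\le y\le q_i(u_b)$ for every $i$. Therefore
$$
\#\{i:Z_i>q_i(u_b)\}\ \le\ \#\{i:Z_i>y\}\ \le\ \#\{i:Z_i>q_i(u_a)\}.
$$
By (1) and independence, the outer counts have exactly the laws $\mathrm{Bin}(m,u_b)$ and $\mathrm{Bin}(m,u_a)$. The middle count is less than $k$ if and only if $T\le y$, that is, $X\le z$. This proves the inequalities. For the last assertion, let $n\to\infty$, and then let $a\uparrow z$ and $b\downarrow z$. ∎

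**Proof of Theorem 1.** Fix $z$. We have $mu_z=\lambda-z\sqrt\lambda+O(1)$, $k=\lambda+O(1)$ and $u_z\to0$. Hence
$$
\sigma^2:=mu_z(1-u_z)\sim\lambda,\qquad (k-mu_z)/\sigma\to z.
$$
By de Moivre–Laplace, $G_n$ converges pointwise to the standard normal distribution function. The lemma gives $X\Rightarrow\mathcal N(0,1)$. Apply (6) with $W_n=\gamma X$ and $r_n=\lambda^{-1/2}$. ∎

**Proof of Theorem 2.** Now $k=\lfloor c\rfloor$ eventually, and $mu_z\to\mu:=ce^{-z/\sqrt c}$. By the Poisson limit,
$$
G_n(z)\to e^{-\mu}\sum_{j<k}\frac{\mu^j}{j!}
=\mathbb P(\Gamma_k\ge\mu)
=\mathbb P\big(\sqrt c\,\log(c/\Gamma_k)\le z\big).
$$
The lemma gives $X\Rightarrow\sqrt c\,\log(c/\Gamma_k)$. Thus $T/q(\beta)=e^{\gamma X/\sqrt\lambda}\Rightarrow(c/\Gamma_k)^\gamma$. ∎

**Proof of Theorem 3.** By (5), $\log(q(\alpha)/q(\beta))=(\gamma-\theta)L$ for a deterministic $\theta$ with $|\theta|\le\bar\Delta(\beta)$. Put $D_n=v(\hat\gamma-\gamma)$. The definition of $R$ gives
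$$
\sqrt\lambda\,\log R=\gamma X+\frac\zeta v\,D_n+\zeta\theta .
$$
Here $X\Rightarrow\mathcal N(0,1)$ and $D_n\Rightarrow\mathcal D$.

In case (i), the last two terms tend to $0$ in probability. Apply (6) with $r_n=\lambda^{-1/2}$.

In case (ii), multiply by $v/\zeta$:
$$
\frac vL\log R=\frac v\zeta\,\gamma X+D_n+v\theta. \tag{7}
$$
The first and last terms on the right tend to $0$ in probability, which proves (3). If $L/v\to0$, then (6) with $r_n=L/v$ gives (4). ∎

This completes the proofs of the three theorems. Nothing below is needed for them.

## 4. The correction to Theorem 3(ii) is necessary

**A counterexample to the printed statement.** Let $q(u,x)=1/u$ for all $x$, and place all the covariates at $t$. Then $m=n$, $\gamma=1$, $\Delta=0$ and $\omega=0$. Take
$$
k=\lfloor\sqrt m\rfloor,\qquad\beta=k/m,\qquad\alpha=\beta e^{-\sqrt k}.
$$
Write $T_j$ for the $j$-th largest response, and use Hill's estimator
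$$
\hat\gamma=\frac1k\sum_{j=1}^k j\log(T_j/T_{j+1}).
$$
The $\log Z_i$ are independent standard exponentials. By Rényi's representation [8], so are their normalized spacings $j\log(T_j/T_{j+1})$. We may therefore take $v=\sqrt k$ and $\mathcal D=\mathcal N(0,1)$.

Since $L=\sqrt k$ and $\zeta=k$, the hypotheses of [1, Theorem 3(ii)] hold. Its conclusion reads $R-1\Rightarrow\mathcal N(0,1)$. This is impossible, because $R>0$.

Condition (A) in [1] prints the range of $\Delta$ as $(0,\infty)$. This appears to be a misprint, since that paper's own examples have $\Delta\le0$. The counterexample also survives the literal reading. Take $q(u,x)=e^u/u$, so that $\Delta(u)=u$, and write $Z_i=q(U_i)$. Hill's estimator changes by at most $U_{k+1,m}$, whose mean is $(k+1)/(m+1)=o(1/v)$. Also $v\bar\Delta(\beta)=k^{3/2}/m\to0$, so the same contradiction follows.

**Proposition.** *Assume the hypotheses under which (3) was proved.*

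*(a) If $\mathcal D\ne\delta_0$, then (4) holds if and only if $L/v\to0$.*

*(b) If $\mathcal D=\delta_0$, then (4) holds for every sequence $\hat\gamma$ satisfying the hypotheses if and only if $L/v$ is bounded.*

*Proof.* Put $r_n=L/v$ and $W_n=(\log R)/r_n$, so that $W_n\Rightarrow W\sim\mathcal D$. Both "if" statements follow from (6).

For the converses, let
$$
f_r(x)=\frac{e^{rx}-1}{r}=\int_0^xe^{rs}\,ds .
$$
This function is nondecreasing in $r>0$, and $f_r(x)>x$ for $x\ne0$. Statement (4) says that $f_{r_n}(W_n)\Rightarrow W$.

(a) Suppose that (4) holds and that $r_n\ge r>0$ along a subsequence. Along it,
$$
\mathbb E\arctan W=\lim\mathbb E\arctan f_{r_n}(W_n)
\ge\lim\mathbb E\arctan f_r(W_n)=\mathbb E\arctan f_r(W).
$$
This forces $W=0$ almost surely, a contradiction.

(b) Suppose that $r_n\to\infty$ along a subsequence. Put $\eta_n=v\max\{1/\zeta,\bar\Delta(\beta)\}$, which tends to $0$. Choose a deterministic $\hat\gamma$ with $D_n=r_n^{-1/2}+\eta_n^{1/2}$ on the subsequence and $D_n=0$ elsewhere. Then $D_n\to0$, and (7) gives $W_n=D_n+O_{\mathbb P}(\eta_n)$.

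Along the subsequence, $W_n\ge r_n^{-1/2}$ with probability tending to one. On that event,
$$
f_{r_n}(W_n)\ge(e^{\sqrt{r_n}}-1)/r_n\to\infty ,
$$
so (4) fails. ∎

## 5. Complements

**The position of the maximum.** Proposition 2 of [1] also follows. Assume $m\to\infty$ and $\omega(m^{-1-\delta})\to0$. Theorem 2 with $\beta=1/m$ gives $\max_iZ_i/q(1/m)\Rightarrow\Gamma_1^{-\gamma}$. If $\alpha\to0$ and $m\alpha\to c\in[0,\infty]$, then (5) gives
$$
q(\alpha)/q(1/m)=(m\alpha)^{-\gamma+o(1)}\to c^{-\gamma}\in[0,\infty].
$$
Hence $\mathbb P(\max_iZ_i<q(\alpha))\to\mathbb P(\Gamma_1>c)=e^{-c}$.

**Hypothesis (H) is strictly weaker than the conditions on $\omega$.** Take covariates in $[0,\infty)$, $t=0$, and the location model $q(u,x)=x+(1-u)/u$. Then $w(u)\le hu/(1-u)$, so (H) holds whenever $\sqrt\lambda\,\beta h\to0$. However,
$$
\omega(a)=\log\big(1+h(1-a)/a\big),
$$
so $\omega(m^{-1-\delta})\to\infty$ whenever $mh\ge1$. In that case both (2) and the condition of the coupling argument fail.

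**In (H), convergence to zero cannot be replaced by boundedness.** Again take covariates in $[0,\infty)$ and $t=0$. Let $q(u,x)=e^x/u$, with design points $x_j=j^{-1/8}$ for $1\le j\le n$. Choose
$$
m=\lfloor\sqrt n\rfloor,\qquad h=x_{n-m+1},\qquad\beta=n^{1/4}/m .
$$
The window contains exactly the last $m$ points, and $\sqrt\lambda\,x_j\to1$ uniformly over them. In particular, $\sqrt\lambda\,w(u_z)\to1$.

Dividing each response by $e^{x_j}$ produces a Pareto sample, for which $X\Rightarrow\mathcal N(0,1)$ by Section 3. This division lowers $\log T$ by an amount between $x_n$ and $h$. For the original sample, therefore, the limit in Theorem 1 is $\mathcal N(1,1)$ instead of $\mathcal N(0,1)$.
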